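\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newenvironment{prf}{\noindent{\it Proof.}\ }{\hfill$\Box$\medskip}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{On Symmetries of the WDVV Equations\\ and Tau Functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Zhang showed that Dubrovin's two types of symmetries of the WDVV equations act on the principal hierarchy by reciprocal transformations, the first type fixing the tau functions and the second acting on them by a Legendre transformation. We give a short proof of this theorem. The hierarchy and its tau structure are written as a single condition on Laurent series, which both symmetries visibly preserve. The same formulae give the transformation rules of the monodromy data at the origin and of all genus zero Virasoro constraints.
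\end{abstract}

\section{Introduction}

A function $F(v^1,\dots,v^n)$ solves the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations if it has the following properties, where $\p_\al=\p/\p v^\al$ and $c_{\al\beta\gm}=\p_\al\p_\beta\p_\gm F$.
\begin{enumerate}
\item The matrix $\eta_{\al\beta}=c_{1\al\beta}$ is constant and invertible. We use it to raise and lower indices, denote the corresponding metric by $\eta$ or $\la\,,\ra$, and sum over repeated upper and lower Greek indices.
\item The product $\p_\al\cdot\p_\beta=c_{\al\beta}^\gm\p_\gm$, whose unity is $\p_1$, is associative.
\item The function $EF-(3-d)F$ is a polynomial of degree at most two, where
\begin{equation}\label{euler}
E=\sum_\al\Big(\big(1-\tfrac d2-\mu_\al\big)v^\al+r_\al\Big)\p_\al,\qquad \mu_1=-\tfrac d2,
\end{equation}
and $d,\mu_\al,r_\al$ are constants.
\end{enumerate}
Dubrovin attached to such a solution a Frobenius manifold and a family of commuting flows of hydrodynamic type, the principal hierarchy \cite{D1,DZ2}. In Appendix B of \cite{D1} he also found two ways of producing a new solution $\hat F(\hat v)$ with the same matrix $(\eta_{\al\beta})$. We take them with the signs used in \cite{XZ}.
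\begin{enumerate}
\item Type-1 symmetries. For an index $\kappa$ such that $(c^\al_{\kappa\beta})$ is invertible, put
\begin{equation}\label{type1}
\hat v_\al=\p_\al\p_\kappa F,\qquad
\frac{\p^2\hat F}{\p\hat v^\al\p\hat v^\beta}=\frac{\p^2F}{\p v^\al\p v^\beta}.
\end{equation}
The new unity is $\p/\p\hat v^\kappa$, so for $\hat F$ the index $\kappa$ takes over the role of the index $1$.
\item Type-2 symmetries. Let $n\ge2$ and $\eta_{\al\beta}=\delta_{\al+\beta,n+1}$. Write $\rho=v^n$, $Q=\frac12\la v,v\ra$, and normalize the terms of degree $\le2$ in $F$ so that $\p_1F=Q$. Where $\rho\ne0$, put
\begin{equation}\label{type2}
\hat v^1=-\frac Q\rho,\qquad \hat v^i=\frac{v^i}\rho,\qquad \hat v^n=\frac1\rho,\qquad
\hat F=\frac{v^1Q-F}{\rho^2}.
\end{equation}
This transformation is an involution. The index $i$ always runs over $2,\dots,n-1$.
\end{enumerate}

The theorem of Xu and Zhang \cite{XZ} says that in both cases the two principal hierarchies differ by a reciprocal transformation, and that the tau functions coincide for type 1 and are Legendre transforms of each other for type 2. The precise statements are Propositions \ref{prop1} and \ref{prop2} below, together with the lemmas that precede them.

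The type-1 case is the easy one. It goes back to \cite{DZ2} and is developed further in \cite{Y,LQZ}. For type 2, the proof in \cite{XZ} transforms in turn the Hamiltonian densities, the flows, the two-point functions and the Hessian of $\log\tau$. At each step every index must be split into the cases $1$, $i$, $n$, and only sample cases are written out. The later version by Liu, Xu and Zhang \cite{LXZ} takes the same route; its first step alone has eighteen cases, which are omitted because of their length. Morrison and Strachan \cite{MS} found the rules for the densities and the flows independently, again by direct calculation. Dunin-Barkowski, Shadrin and Spitz \cite{DSS} identified the symmetry with an element of the Givental group by means of sums over graphs, and recovered from this the rule for the Hamiltonians.

In the proof given here the flows, the two-point functions and the Hessian of $\log\tau$ are never transformed. We collect the densities in a row vector $f(z)$, and the times and the first derivatives of $\log\tau$ in a column vector $\phi(z)$. The hierarchy and the definition of $\tau$ then say just that the series $\p_\gm f\,\rd\phi$ contain only negative powers of $z$. The type-2 symmetry takes the form
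\[
\hat f(z)=\rho^{-1}f(-z)S(z),\qquad \hat\phi(z)=-S(z)^{-1}\phi(-z)
\]
with a matrix $S(z)$ that does not depend on $v$, and $S$ cancels in the product.

The ingredients have known sources. Up to conventions, $f$ is Givental's $J$-function and $\phi$ is a point of his symplectic loop space. Lemma \ref{key} is a version, for arbitrary solutions of the hierarchy, of his description of the tangent spaces to the Lagrangian cone \cite{G}. That loops in $z$ act on solutions of the WDVV equations is explained in \cite{G,CKS}, and $S$ is the shift of exponents in the Schlesinger transformation from which Dubrovin obtained \eqref{type2}. That division by $\rho$ carries deformed flat coordinates to deformed flat coordinates is remarked in \cite{MS}, with an appeal to canonical coordinates. Our contribution is to combine these ideas into a short and complete argument. It needs no semisimplicity, and no theorem of Givental's theory is assumed.

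Sec.~\ref{sec2} contains the definitions and the criterion for tau functions. The two types of symmetries are treated in Sec.~\ref{sec3} and Sec.~\ref{sec4}, and the Virasoro constraints in Sec.~\ref{sec5}. The appendix verifies two identities of Dubrovin which \cite{XZ,LXZ,MS} take from \cite{D1}.

\section{The principal hierarchy and its tau functions}\label{sec2}

We encode the Hamiltonian densities $\theta_{\al,p}(v)$ in the row vector $f=(f_1,\dots,f_n)$ and in the matrix $\Theta$ whose columns are the gradients of its entries:
\[
f_\al(z)=\frac{\eta_{1\al}}z+\sum_{p\ge0}\theta_{\al,p}\,z^p,\qquad
\Theta^\gm_\al(z)=\eta^{\gm\beta}\p_\beta f_\al(z).
\]
In this notation the usual conditions on the densities \cite{D1,DZ2,XZ} are
\begin{gather}
f_\al=\eta_{1\al}z^{-1}+v_\al+O(z),\qquad \p_1f=zf,\label{c1}\\
\Hess_\eta f\,(X,Y)=z\,(X\cdot Y)f\quad\text{for all tangent vectors }X,Y,\label{c2}\\
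\Theta(-z)^T\eta\,\Theta(z)=\eta,\label{c3}\\
E\,\p_\beta f=(\mu_\beta+z\p_z)\,\p_\beta f+\p_\beta f\,\big(\mu+R(z)\big).\label{c4}
\end{gather}
Here $\mu=\mathrm{diag}(\mu_1,\dots,\mu_n)$, and $R(z)=\sum_{k\ge1}R_kz^k$ is a polynomial with constant matrix coefficients such that
\begin{equation}\label{R}
[\mu-z\p_z,R(z)]=0,\qquad \eta R(z)+R(-z)^T\eta=0.
\end{equation}
We call $f$ a \emph{calibration} of $F$. The matrices $\eta,\mu,R_k$ represent the monodromy data at $z=0$. Note that $\Theta(0)=1$. Given \eqref{c1}, condition \eqref{c4} is equivalent to
\begin{equation}\label{c4b}
Ef=\big(1-\tfrac d2+z\p_z\big)f+f\,\big(\mu+R(z)\big):
\end{equation}
take $\beta=1$ in one direction, and differentiate in the other.

The principal hierarchy is
\begin{equation}\label{ph}
\frac{\p v_\gm}{\p t^{\beta,q}}=\p_x\big(\p_\gm\theta_{\beta,q+1}\big),\qquad x=t^{1,0},\quad q\ge0.
\end{equation}
A tau function $\tau=e^{\cF}$ of a solution $v(t)$ is defined by
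\begin{equation}\label{tau}
\frac{\p^2\cF}{\p t^{\al,p}\p t^{\beta,q}}=\Omega_{\al,p;\beta,q}(v(t)),
\end{equation}
where $\Omega_{\al,p;\beta,q}$ is the coefficient of $z^pw^q$ in the $(\al,\beta)$ entry of
\begin{equation}\label{omega}
\Omega(z,w)=\frac{\Theta(z)^T\eta\,\Theta(w)-\eta}{z+w}.
\end{equation}
All statements are local. Functions of the infinitely many times may be read as formal power series at a point with finitely many nonzero coordinates.

It is standard that \eqref{ph} is the compatibility condition of \eqref{tau}. Indeed, putting $z=0$ in \eqref{omega} gives
\begin{equation}\label{omega0}
\Omega_{\gm,0;\beta,q}=\p_\gm\theta_{\beta,q+1},\qquad \Omega_{1,0;\beta,q}=\theta_{\beta,q},
\end{equation}
so \eqref{tau} implies \eqref{ph} by the equality of mixed derivatives. Conversely, for pairs of indices $I,J,K$, equations \eqref{c2} and \eqref{ph} give $\p\Omega_{I;J}/\p t^K=\la\nabla\theta_I\cdot\nabla\theta_J\cdot\nabla\theta_K,v_x\ra$. This is symmetric in $I,J,K$, so every solution has a tau function.

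To an arbitrary function $\cF(t)$ we attach the column vector
\begin{equation}\label{phi}
\phi(z)=\sum_{p\ge0}t^{\al,p}z^{-p-1}e_\al-\sum_{p\ge0}\frac{\p\cF}{\p t^{\al,p}}(-z)^pe^\al,
\end{equation}
where $e_1,\dots,e_n$ is the standard basis and $e^\al=\eta^{\al\beta}e_\beta$. Each derivative $\p\phi/\p t^{\beta,q}$ contains a single negative power of $z$, so the differential $\rd\phi$ with respect to the times can be multiplied by Laurent series. Let $[\ ]_+$ denote the part of a series with nonnegative powers of $z$.

\begin{lem}\label{key}
A map $v(t)$ is a solution of the principal hierarchy with tau function $e^{\cF}$ if and only if
\begin{equation}\label{crit}
\big[(Xf)\,\rd\phi\big]_+=0\quad\text{for every tangent vector $X$ at the point $v(t)$.}
\end{equation}
\end{lem}

\begin{prf}
Condition \eqref{crit} means that $[\Theta\,\rd\phi]_+=0$. By \eqref{c3} and \eqref{omega},
\[
\Theta(z)\,\eta^{-1}\Omega(-z,w)=\frac{\Theta(w)-\Theta(z)}{w-z}=\sum_{q\ge0}w^q\big[z^{-q-1}\Theta(z)\big]_+ .
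\]
Hence
\[
\Big[\Theta(z)\frac{\p\phi}{\p t^{\beta,q}}\Big]_+
=\Theta(z)\sum_{p\ge0}\Big(\Omega_{\al,p;\beta,q}-\frac{\p^2\cF}{\p t^{\al,p}\p t^{\beta,q}}\Big)(-z)^pe^\al .
\]
Since $\Theta$ is invertible, \eqref{crit} is equivalent to \eqref{tau}, which implies \eqref{ph}.
\end{prf}

\section{The type-1 symmetries}\label{sec3}

We regard $v$ and $\hat v$ as two coordinate systems on the same manifold, and mark with a hat the objects that belong to $\hat F$. In this section $\hat F$ is given by \eqref{type1}. Quasi-homogeneity of $F$ means that the functions $(E-1-\mu_\al-\mu_\beta)\p_\al\p_\beta F$ are constant. By \eqref{type1}, $E$ is therefore an Euler vector field for $\hat F$ too, with $\hat\mu=\mu$ and $\hat d=-2\mu_\kappa$. The argument that follows is essentially the known one \cite{DZ2,XZ,Y}.

\begin{lem}\label{lem1}
The vector $\hat f=z^{-1}\p_\kappa f$ is a calibration of $\hat F$. It satisfies $\hat\Theta=\Theta$ and has the same $\mu$ and $R$ as $f$.
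\end{lem}

\begin{prf}
By \eqref{c2} we have $\rd\hat f=c^\gm_{\kappa\beta}\,\p_\gm f\,\rd v^\beta=\p_\gm f\,\rd\hat v^\gm$. Thus $\hat\Theta=\Theta$ and $\p\hat f/\p\hat v^\kappa=z\hat f$. It also follows that $\hat\theta_{\al,0}-\hat v_\al$ is constant. We absorb this constant in the origin of the coordinates $\hat v$, which affects neither \eqref{ph} nor \eqref{omega}, and obtain \eqref{c1}. Condition \eqref{c2} can be written as $\rd\Theta=z\,\eta^{-1}\rd(\p_\al\p_\beta F)\,\Theta$. So \eqref{c2}--\eqref{c4} involve only $\Theta$, $E$, $\eta$, $\mu$, $R$ and the matrix of second derivatives of $F$, and none of these has changed.
\end{prf}

\begin{prop}\label{prop1}
Put $\hat t^{\al,p}=t^{\al,p}$ for all $\al,p$, and take $\hat x=t^{\kappa,0}$ as the spatial variable. Then $v(t)$ solves the principal hierarchy of $F$ with tau function $\tau$ if and only if $\hat v(\hat t)$ solves the principal hierarchy of $\hat F$ with tau function $\hat\tau=\tau$.
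\end{prop}

\begin{prf}
We have $\hat\Theta=\Theta$ and $\hat\phi=\phi$, so the condition $[\Theta\,\rd\phi]_+=0$ of Lemma \ref{key} is the same for both hierarchies.
\end{prf}

\section{The type-2 symmetries}\label{sec4}

Now let $\hat F$ be given by \eqref{type2}. It solves the WDVV equations because its metric and its tensor of third derivatives are
\begin{equation}\label{dub}
\hat\eta=\rho^{-2}\eta,\qquad \hat c=-\rho^{-2}c
\end{equation}
(see \cite[Appendix B]{D1}, or the appendix below). The new product is therefore $-X\cdot Y$, and its unity is $\p/\p\hat v^1=-\p_1$. The function $\rho$ is linear, and
\begin{equation}\label{rho}
\nabla\rho=\p_1,\qquad \p_1\rho=\la\p_1,\p_1\ra=0,\qquad (X\cdot Y)\rho=\la X,Y\ra.
\end{equation}
The Christoffel symbols of $\rho^{-2}\eta$ in the coordinates $v$ are $-\rho^{-1}(\delta^\gm_\al\p_\beta\rho+\delta^\gm_\beta\p_\al\rho-\eta_{\al\beta}\delta^\gm_1)$. Hence, for any function $u$,
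\begin{equation}\label{hess}
\rho\Hess_{\hat\eta}u=\Hess_\eta(\rho u)-(\p_1u)\,\eta.
\end{equation}

As in \cite{XZ}, we assume that the constants $r_\al$ vanish. Then $\rho$ and $Q$ have degrees $1-d$ and $2-d$ with respect to $E$. By \eqref{type2} and \eqref{dub}, $E$ is an Euler vector field for $\hat F$, with $\hat r_\al=0$ and
\begin{equation}\label{muhat}
\hat d=2-d,\qquad \hat\mu_1=\mu_n-1,\qquad \hat\mu_i=\mu_i,\qquad \hat\mu_n=\mu_1+1.
\end{equation}

Define the matrix $S=S(z)$ by
\[
Se_1=-z\,e_n,\qquad Se_i=e_i,\qquad Se_n=z^{-1}e_1.
\]
One reads off that
\begin{equation}\label{S}
S(-z)^T\eta\,S(z)=\eta,\qquad S(-z)S(z)=1,\qquad S^{-1}\circ(\mu-z\p_z)\circ S=\hat\mu-z\p_z .
\end{equation}

\begin{lem}\label{lem2}
The vector
\begin{equation}\label{fhat}
\hat f(z)=\rho^{-1}f(-z)S(z)
\end{equation}
is a calibration of $\hat F$, with monodromy data $\hat\mu$ and $\hat R(z)=S(z)^{-1}R(-z)S(z)$.
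\end{lem}

Written in components, \eqref{fhat} gives the densities of \cite{XZ}: for $p\ge0$,
\[
\hat\theta_{1,0}=\frac1\rho,\quad
\hat\theta_{1,p+1}=(-1)^{p+1}\frac{\theta_{n,p}}\rho,\quad
\hat\theta_{i,p}=(-1)^p\frac{\theta_{i,p}}\rho,\quad
\hat\theta_{n,p}=(-1)^{p+1}\frac{\theta_{1,p+1}}\rho.
\]

\begin{prf}
Put $u=f/\rho$, so that $\p_1u=zu$ and $\hat f(z)=u(-z)S(z)$. We check the four conditions in order.

\emph{Condition \eqref{c1}.} Clearly $-\p_1\hat f=z\hat f$. The leading terms of $\hat f$ agree with \eqref{type2} provided that $\theta_{1,1}=Q$. This holds because the coefficient of $z$ in \eqref{c3} gives $\p_\beta\theta_{1,1}=\p_1\theta_{\beta,1}=v_\beta$, and then that of $z^2$ gives $2\theta_{1,1}=2\p_1\theta_{1,2}=\la v,v\ra$.

\emph{Condition \eqref{c2}.} By \eqref{hess}, \eqref{c2} and \eqref{rho},
\[
\rho\Hess_{\hat\eta}u\,(X,Y)=z\,(X\cdot Y)(\rho u)-zu\la X,Y\ra=z\rho\,(X\cdot Y)u .
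\]
Replacing $z$ by $-z$ accounts for the sign of the new product, and right multiplication by $S$ preserves the equation.

\emph{Condition \eqref{c3}.} We have $\rho\nabla u_\al=\nabla f_\al-u_\al\p_1$, and $\p_1$ is a null vector. So the $\hat\eta$-product of $\rd u_\al(z)$ and $\rd u_\beta(-z)$ is
\[
\rho^2\la\nabla u_\al(z),\nabla u_\beta(-z)\ra
=\eta_{\al\beta}+z\,u_\al(z)f_\beta(-z)-z\,f_\al(z)u_\beta(-z)=\eta_{\al\beta}.
\]
Now use the first identity of \eqref{S}.

\emph{Condition \eqref{c4}.} From \eqref{c4b}, $E\rho=(1-d)\rho$ and the last identity of \eqref{S} we get
\[
E\hat f=\big(1-\tfrac{\hat d}2+z\p_z\big)\hat f+\hat f\,\big(\hat\mu+\hat R(z)\big),
\]
which is \eqref{c4b} for $\hat f$. The relations \eqref{R} pass to $\hat R$ by \eqref{S}. It remains to see that the Laurent polynomial $\hat R$ has only positive powers of $z$. The gradient of the last equation reads $\hat\Theta\hat R=(E-z\p_z)\hat\Theta+[\hat\mu,\hat\Theta]$. Since $\hat\Theta=1+O(z)$, this gives $\hat R=O(z)$.
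\end{prf}

\begin{prop}\label{prop2}
Let $v(t)$ be a solution of the principal hierarchy of $F$ with $v^n\ne0$, and let $\tau$ be any of its tau functions. Put $\hat x=\hat t^{1,0}=-\p_x\log\tau$, so that
\begin{equation}\label{rec}
\rd\hat x=-v^n\rd x-\sum_{(\al,p)\ne(1,0)}\theta_{\al,p}\,\rd t^{\al,p},
\end{equation}
and complete this reciprocal transformation by
\begin{equation}\label{times}
\hat t^{1,p+1}=(-1)^{p+1}t^{n,p},\quad \hat t^{i,p}=(-1)^pt^{i,p},\quad \hat t^{n,p}=(-1)^{p+1}t^{1,p+1},\quad p\ge0.
\end{equation}
Then $\hat v(\hat t)$ solves the principal hierarchy of $\hat F$, and the Legendre transformation
\begin{equation}\label{leg}
\log\hat\tau=x\,\p_x\log\tau-\log\tau
\end{equation}
gives a tau function of this solution. The correspondence $(v,\tau)\mapsto(\hat v,\hat\tau)$ is an involution.
\end{prop}

\begin{prf}
Formula \eqref{rec} follows from \eqref{omega0}. As $\p_x\hat x=-\rho\ne0$, the $\hat t^{\al,p}$ can be taken as independent variables. The function $\hat\cF=\log\hat\tau=-x\hat x-\cF$ has the differential
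\[
\rd\hat\cF=-x\,\rd\hat x-\sum_{(\al,p)\ne(1,0)}\frac{\p\cF}{\p t^{\al,p}}\,\rd t^{\al,p}.
\]
Substituting these derivatives and the new times into \eqref{phi}, we find $\hat\phi^1(z)=z^{-1}\phi^n(-z)$, $\hat\phi^i(z)=-\phi^i(-z)$ and $\hat\phi^n(z)=-z\phi^1(-z)$, that is,
\begin{equation}\label{phihat}
\hat\phi(z)=-S(z)^{-1}\phi(-z).
\end{equation}
Let $X$ be a tangent vector at $v(t)$. By \eqref{fhat} and \eqref{phihat}, the series $-(X\hat f)\,\rd\hat\phi$ is obtained by the substitution $z\mapsto-z$ from
\[
X\Big(\frac f\rho\Big)\,\rd\phi=\frac1\rho\,(Xf)\,\rd\phi-\frac{X\rho}{z\rho^2}\,(\p_1f)\,\rd\phi .
\]
By Lemma \ref{key} for $F$, both terms on the right contain only negative powers of $z$. Lemma \ref{key} for $\hat F$ now shows that $\hat v(\hat t)$ is a solution with tau function $\hat\tau$. The last assertion follows from $S(-z)S(z)=1$ and the symmetry of the relation $\cF+\hat\cF=-x\hat x$.
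\end{prf}

Every initial datum extends to a formal solution of \eqref{ph}, so Propositions \ref{prop1} and \ref{prop2} identify the two hierarchies flow by flow.

\section{The Virasoro constraints}\label{sec5}

We recall the genus zero Virasoro expressions from \cite[Sec.~2]{DZ3}. Define vectors $a_k$ by $\phi(z)=\sum_{k\in\mathbb Z}(-1)^{k+1}a_kz^k$. For $m\ge-1$,
\begin{equation}\label{Am}
A_m(t;\tau)=\frac12\sum_{k,l}(-1)^{k+1}\big\la a_l,\,[P_m(\mu-k)]_{m-1-k-l}\,a_k\big\ra,
\end{equation}
where $[\ ]_q$ denotes the coefficient of $z^q$ and
\[
P_m(\mu)=e^{R(z)\p_y}\prod_{j=0}^m\big(y+\mu+j-\tfrac12\big)\Big|_{y=0}.
\]
The next result is stated in \cite{XZ}, where the proof for type 2 is written out for $m=-1$.

\begin{prop}
For every $m\ge-1$ we have $\hat A_m(\hat t;\hat\tau)=A_m(t;\tau)$ under a type-1 symmetry, and $\hat A_m(\hat t;\hat\tau)=(-1)^{m+1}A_m(t;\tau)$ under a type-2 symmetry.
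\end{prop}

\begin{prf}
For type 1, none of $\phi,\mu,R$ changes. For type 2, put $D=\mu+R(z)-z\p_z$. Since $R(z)$ commutes with $\mu-z\p_z$, Taylor's formula turns \eqref{Am} into
\[
A_m=-\frac12\res_{z=0}\,z^{-m}\Big\la\phi(-z),\ \prod_{j=0}^m\big(D+j-\tfrac12\big)\,\phi(z)\Big\ra\,\rd z .
\]
By \eqref{S} and Lemma \ref{lem2} we have $\hat D=S^{-1}\circ D|_{z\to-z}\circ S$. In view of \eqref{phihat} and the first identity of \eqref{S}, the pairing in $\hat A_m$ is the pairing in $A_m$ with $z$ replaced by $-z$. Its coefficient of $z^{m-1}$ is thus multiplied by $(-1)^{m+1}$.
\end{prf}

The same proof applies to shifted times. The shift $t^{1,1}\mapsto t^{1,1}-1$ of the topological solution replaces $\phi$ by $\phi-z^{-2}e_1$. By \eqref{phihat} it replaces $\hat\phi$ by $\hat\phi+z^{-1}e_n$. So a type-2 symmetry takes the constraints of the topological solution to the constraints with the shift $\hat t^{n,0}\mapsto\hat t^{n,0}+1$, as found in \cite{XZ}.

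\section{Conclusion}

The transformation rules of the hierarchy and of its tau functions both express the invariance of the single condition \eqref{crit}. A type-1 symmetry does not change this condition at all. A type-2 symmetry reverses the sign of $z$, divides $f$ by $\rho$, and inserts $SS^{-1}$ between $f$ and $\rd\phi$. The index shifts and signs responsible for the case distinctions in earlier proofs are all contained in $S$.

The Euler vector field was used only for the monodromy data and the Virasoro constraints. If \eqref{c4} is dropped from the definition of a calibration, the proofs of Propositions \ref{prop1} and \ref{prop2} apply without quasi-homogeneity, which is the generality of \cite{LXZ}. We have not considered topological deformations. For these, and for the conjecture about them made in \cite{XZ}, see \cite{LXZ,LQZ}.

\appendix
\section{Dubrovin's identities}

For completeness we verify \eqref{dub}. Put $\lambda=\rd\rho/\rho$. The $n$-th component of $\rd v-\lambda v$ vanishes, so \eqref{type2} gives
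\[
\rho^2\la\rd\hat v,\rd\hat v\ra=2\lambda(\rd Q-\lambda Q)+\la\rd v-\lambda v,\rd v-\lambda v\ra=\la\rd v,\rd v\ra .
\]
This is the first identity, and \eqref{hess} follows from it.

For the second, take a curve along which $\hat v$ is linear in the parameter $s$, and put $\xi=\rho^{-2}\dot v$. The quantity $k=\rho^2\la\xi,\xi\ra=\hat\eta(\dot v,\dot v)$ is constant, and \eqref{hess} with $u=v^\al$ gives $\dot\xi=-k\rho^{-1}e_1$. Hence $\sigma=\xi^n$ is constant and $\dot\rho=\sigma\rho^2$. For any function $G(v)$, with subscripts denoting its partial derivatives contracted with $\xi$ or $e_1$, we obtain in turn
\begin{align*}
\frac{\rd}{\rd s}\frac G{\rho^2}&=G_\xi-\frac{2\sigma G}\rho,\\
\frac{\rd^2}{\rd s^2}\frac G{\rho^2}&=\rho^2G_{\xi\xi}-2\sigma\rho\,G_\xi+2\sigma^2G-\frac{kG_1}\rho,\\
\frac{\rd^3}{\rd s^3}\frac G{\rho^2}&=\rho^4G_{\xi\xi\xi}-3k\,\frac{\rd}{\rd s}\frac{G_1}\rho .
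\end{align*}
For $G=v^1Q-F$ we have $G_1/\rho=v^1$ and $G_{\xi\xi\xi}=3\xi^1\la\xi,\xi\ra-c(\xi,\xi,\xi)$. The last line becomes $\hat c(\dot v,\dot v,\dot v)=-\rho^{-2}c(\dot v,\dot v,\dot v)$, and polarization gives the second identity.

\end{document}
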